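\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
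\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cEnd}{{\mathcal E}nd}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\Lotimes}{\otimes^{L}}

\begin{document}

\title{The Derived Equivalence Problem for Schubert and Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Grassmannian Schubert variety, Gorenstein or not, is determined among all separated schemes of finite type by its bounded derived category of coherent sheaves. Thus this category alone recovers the Young diagram up to transposition. In fact, every derived equivalence is composed of an isomorphism, a twist by a line bundle, and a shift. The same holds for Schubert varieties in \(G/P\), where \(P\) is a maximal parabolic subgroup in any Kac--Moody type, and for Richardson and projected Richardson varieties in cominuscule flag varieties. We also show that derived equivalent Schubert varieties in complete flag varieties are isomorphic, and that this fails in two-step flag varieties.
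\end{abstract}

\maketitle

\section{Introduction}

A Young diagram \(\lambda\) with at most \(m\) rows and \(n-m\) columns defines a Schubert variety \(X_\lambda\) of dimension \(|\lambda|\) in the Grassmannian \(\Gr(m,n)\). \c{T}arigradschi and Xu \cite{TX} showed that the isomorphism class of \(X_\lambda\) carries the same information as the unordered pair \(\{\lambda,\lambda^T\}\). A coarser invariant of a variety \(X\) is its bounded derived category of coherent sheaves \(D^b(X)\), viewed only as a \(\C\)-linear triangulated category.

Our first result strengthens the theorem of \cite{TX} by showing that this invariant suffices.

\begin{thm}[\(\doteq\) Theorem~\ref{thm:main}]\label{thm:intro-main}
Let \(X_\lambda\) be a Grassmannian Schubert variety and let \(Y\) be a separated scheme of finite type over \(\C\). If \(D^b(X_\lambda)\cong D^b(Y)\), then \(X_\lambda\cong Y\). In particular, Schubert varieties \(X_\lambda\) and \(X'_\mu\) in any two Grassmannians are derived equivalent exactly when \(\mu\in\{\lambda,\lambda^T\}\).
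\end{thm}

We obtain this by determining all derived equivalences, for a much larger class of varieties. An equivalence is \emph{standard} if it is isomorphic to \(f_*(-\otimes L)[k]\) for an isomorphism of schemes \(f\), a line bundle \(L\), and an integer \(k\). We call a projective variety \(X\) \emph{derived rigid} if, for every separated scheme \(Y\) of finite type, all equivalences \(D^b(X)\to D^b(Y)\) are standard, and so are all equivalences \(\Perf(X)\to\Perf(Y)\) between the categories of perfect complexes. The group of autoequivalences of \(D^b(X)\) is then \(\Z\times(\Pic(X)\rtimes\Aut(X))\).

\begin{thm}[\(\doteq\) Theorems~\ref{thm:schub} and \ref{thm:rich}]\label{thm:intro-rigid}
The following varieties are derived rigid.
\begin{enumerate}
\item[(a)] Every Schubert variety in \(G/P\), where \(G\) is a semisimple or Kac--Moody group and \(P\) is a maximal parabolic subgroup.
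\item[(b)] Every closed subvariety of a cominuscule flag variety that is stable under a maximal torus and has rational singularities. This includes all cominuscule Richardson varieties and all positroid varieties.
\end{enumerate}
\end{thm}

It is natural to ask whether derived equivalent Schubert varieties are isomorphic for every parabolic subgroup. The answer is positive at the other extreme, \(P=B\), although derived rigidity can fail there. In general it is negative.

\begin{thm}[\(\doteq\) Theorem~\ref{thm:complete}]\label{thm:intro-complete}
Two Schubert varieties in complete flag varieties, of any two Kac--Moody types, are derived equivalent if and only if they are isomorphic.
\end{thm}

\begin{prop}[\(\doteq\) Proposition~\ref{prop:flop}]\label{prop:intro-flop}
There are smooth Schubert varieties in \(\Fl(1,2;5)\) and \(\Fl(2,4;5)\) that are derived equivalent and not isomorphic. Both are isomorphic to Richardson varieties in symplectic Grassmannians.
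\end{prop}

Hence in Theorem~\ref{thm:intro-rigid} one cannot allow all parabolic subgroups in (a), nor all maximal parabolic subgroups in (b).

The classification of \cite{TX} was extended to cominuscule Schubert varieties by Richmond, \c{T}arigradschi, and Xu \cite{RTX}. Complete flag varieties were treated by Richmond and Slofstra \cite{RS}. Chen \cite{Chen} has results for partial flag varieties, and Buch \cite{Buch} for cominuscule Richardson varieties. All of these works concern isomorphisms.

On the categorical side, Bondal and Orlov \cite{BO01} reconstructed smooth projective varieties with ample or anti-ample canonical bundle. Their theorem was extended to Gorenstein varieties by Ballard \cite{Bal} and by C.~and F.~Sancho de Salas \cite{SS}. Ito and Olander \cite{IO} weakened the positivity hypothesis, again in the Gorenstein setting, and Spence \cite{Spe} treated non-Gorenstein curves. These results give Theorem~\ref{thm:intro-main} when \(X_\lambda\) is Gorenstein and \(Y\) is a projective variety. However, \(X_\lambda\) is Gorenstein only when all removable boxes of \(\lambda\) lie on one antidiagonal (see \cite{WY}). Already for \(X_{(3,1)}\), the cone over \(\bP^1\times\bP^2\), no nonzero multiple of the canonical divisor is Cartier.

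We therefore prove a criterion for derived rigidity, Theorem~\ref{thm:criterion}, that makes no assumption on the singularities. As in Kawamata's work on smooth varieties \cite{Kaw}, we study the support of a Fourier--Mukai kernel by means of Serre duality. For Cohen--Macaulay varieties we find that, along any curve in a fiber of this support, the canonical sheaf is a nef vector bundle of degree zero, possibly of high rank. A singular variant of Rouquier's theorem on automorphism groups \cite{Rou} then lets us degenerate such a curve under a solvable group, in the manner of Hirschowitz \cite{Hir}. In case (a) this leaves a single curve to examine.

Section~\ref{sec:prelim} collects the facts that we use, and Section~\ref{sec:criterion} contains the criterion. We apply it to Schubert varieties in Section~\ref{sec:schub} and to Richardson varieties in Section~\ref{sec:rich}. Theorem~\ref{thm:intro-complete} and Proposition~\ref{prop:intro-flop} are proved in Section~\ref{sec:other}.

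\section{Notation and Preliminaries}\label{sec:prelim}

Schemes are separated and of finite type over \(\C\), and varieties are integral schemes. Points are closed unless stated otherwise. A curve in \(X\) is a closed subvariety of dimension one. Functors between triangulated categories are exact and \(\C\)-linear.

\subsection*{Schubert varieties}
Let \(A=(A_{st})_{s,t\in S}\) be a generalized Cartan matrix and let \(G\) be its Kac--Moody group, with maximal torus \(T\), Borel subgroup \(B\), and Weyl group \(W\) generated by \(S\). We write \(\alpha_s\) for the simple roots and \(\varpi_s\) for the fundamental weights, with the convention \(s(\alpha_t)=\alpha_t-A_{st}\alpha_s\). An element \(w\in W\) is determined by its inversion set \(\Inv(w)=\{\beta>0: w^{-1}\beta<0\}\). A word \(s_1\cdots s_n\) is reduced if and only if the roots
\begin{equation}\label{eqn:inv}
s_1\cdots s_{j-1}(\alpha_{s_j}),\qquad j=1,\dots,n,
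\end{equation}
are all positive, and these roots then form the inversion set of the product.

Let \(P\supseteq B\) be a parabolic subgroup and let \(w\) be a minimal length coset representative. We also write \(w\) for the corresponding \(T\)-fixed point of \(G/P\). The Schubert variety \(X_w\) is the closure of the cell \(X_w^\circ=BwP/P\), and we set \(\partial X_w=X_w\setminus X_w^\circ\).

The following facts can be found in \cite[Chapter VII and Theorem 8.2.2]{Kum}. The variety \(X_w\) is projective, normal, and Cohen--Macaulay, of dimension \(\ell(w)\). The group \(B\) acts on it through a connected solvable linear algebraic group, and the orbits are the cells \(X_v^\circ\) with \(v\leq w\). The unipotent subgroup \(U_w\subseteq B\) with roots \(\Inv(w)\) acts simply transitively on \(X_w^\circ\). In particular, \(X_w^\circ\) is isomorphic to the representation of \(T\) with weights \(\Inv(w)\).

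\subsection*{Kernels}
Let \(D(X)\) be the unbounded derived category of quasi-coherent sheaves on \(X\). Its compact objects are the perfect complexes. Write \(p\) and \(q\) for the projections of \(X\times Y\) to \(X\) and \(Y\). A \emph{kernel} \(\cK\in D(X\times Y)\) defines a functor in each direction:
\[
\Phi_\cK=Rq_*(\cK\Lotimes p^*(-)):D(X)\to D(Y),\qquad
\Psi_\cK=Rp_*(\cK\Lotimes q^*(-)):D(Y)\to D(X).
\]
We call \(\cK\) \emph{invertible} if \(\Phi_\cK\) is an equivalence, and \emph{standard} if it is a shift of a line bundle on the graph of an isomorphism. We use four known results.
\begin{enumerate}
\item[(K1)] An invertible kernel has an inverse under convolution, since kernels correspond to continuous functors between the enhanced categories \cite[Theorem 1.2]{BFN}. Hence \(\Psi_\cK\) is an equivalence as well.
\item[(K2)] The functor \(\Phi_\cK\) maps \(\Perf(X)\) into \(D^b(Y)\) if and only if \(\cK\) lies in \(D^b(X\times Y)\) and its support is proper over \(Y\) \cite[Theorem 1.1.3 and Remark 1.1.4]{BNP}.
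\item[(K3)] If \(X\) is a projective variety of positive dimension, then every fully faithful functor \(\Perf(X)\to\Perf(Y)\) is isomorphic to the restriction of a fully faithful functor \(\Phi_\cK\) \cite[Corollary 9.13]{LO}.
\item[(K4)] For such an \(X\), an autoequivalence of \(D^b(X)\) that is isomorphic to the identity on \(\Perf(X)\) is isomorphic to the identity. This is \cite[Proposition A.3]{BO01}, applied to the powers of an ample line bundle.
\end{enumerate}

Suppose that \(X\) and \(Y\) are proper and that \(\cK\) is invertible. Equivalences preserve compact objects, so \(\cK\in D^b(X\times Y)\) by (K2). Applying (K2) with a point as the target, we see that \(E\in D(X)\) lies in \(D^b(X)\) if and only if \(\bigoplus_i\Hom(E',E[i])\) is finite dimensional for every perfect \(E'\). Therefore \(\Phi_\cK\) and \(\Psi_\cK\) restrict to equivalences between \(D^b(X)\) and \(D^b(Y)\).

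\begin{lemma}\label{lemma:kernel}
Let \(X\) be a projective variety, let \(Y\) be a scheme, and let \(F\) be an equivalence \(D^b(X)\to D^b(Y)\) or \(\Perf(X)\to\Perf(Y)\). Then \(Y\) is proper, and \(F\) is isomorphic to the restriction of \(\Phi_\cK\) for an invertible kernel \(\cK\).
\end{lemma}

\begin{proof}
An object \(E\) of \(D^b\) is perfect if and only if, for every \(E'\in D^b\), the group \(\Hom(E,E'[i])\) vanishes for almost all \(i\). (For the converse direction, take \(E'\) to be a skyscraper sheaf.) So in both cases \(F\) induces an equivalence \(\Perf(X)\to\Perf(Y)\). Then every perfect complex on \(Y\) has finite dimensional total cohomology. By (K2), the support of \(\cO_Y\) is proper.

If \(X\) is a point, take \(\cK=F(\cO_X)\). Otherwise, take \(\cK\) from (K3). The image of the fully faithful functor \(\Phi_\cK\) contains \(\Perf(Y)\) and is closed under direct sums, so \(\cK\) is invertible. In the case of \(D^b\), apply (K4) to \(\Phi_\cK^{-1}\circ F\).
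\end{proof}

For an invertible kernel \(\cK\) on a product of proper schemes, we write
\[
\Gamma=\Supp\cK\subseteq X\times Y,\qquad \Gamma_y=\{x\in X:(x,y)\in\Gamma\}.
\]
By Nakayama's lemma, a point (closed or not) lies in the support of a bounded above complex with coherent cohomology exactly when the derived fiber at that point is nonzero. Hence \(\Gamma_y=\Supp\Psi_\cK(\cO_y)\). This set is \emph{nonempty and connected}, because \(\Psi_\cK(\cO_y)\) has endomorphism ring \(\C\). The same holds for the fibers of \(\Gamma\to X\). In particular, if \(X\) is connected, then so are \(\Gamma\) and \(Y\).

\section{A criterion for derived rigidity}\label{sec:criterion}

Let \(\omega_X^\bullet\) denote the dualizing complex of a proper scheme \(X\). Recall that a vector bundle on a smooth projective curve is \emph{nef} if its pullback to any smooth finite cover has no quotient line bundle of negative degree.

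\begin{defn}
Let \(C\) be a curve in a projective variety \(X\), with normalization \(\nu:\widetilde C\to X\). We say that \(C\) is \emph{\(\omega\)-trivial} if the highest nonzero cohomology sheaf of \(L\nu^*\omega_X^\bullet\) is a nef vector bundle of degree zero.
\end{defn}

When \(X\) is Cohen--Macaulay, this cohomology sheaf is the ordinary pullback \(\nu^*\omega_X\) of the canonical sheaf. When \(X\) is Gorenstein, the condition says that \(K_X\cdot C=0\).

\begin{thm}\label{thm:criterion}
Let a connected solvable linear algebraic group \(H\) act on a projective variety \(X\). If no \(H\)-stable curve in \(X\) is \(\omega\)-trivial, then \(X\) is derived rigid.
\end{thm}

The proof rests on three lemmas. The first is well known for smooth varieties \cite[Lemma 4.5 and Corollary 5.23]{Huy}.

\begin{lemma}\label{lemma:finite}
Let \(X\) and \(Y\) be connected proper schemes and let \(\cK\) be an invertible kernel. If \(\Gamma_y\) is finite for every \(y\), then \(\cK\) is standard.
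\end{lemma}

\begin{proof}
Since \(\Gamma_y\) is connected, \(E=\Psi_\cK(\cO_y)\) is supported at a single point \(x\). Let \(a\leq b\) be the lowest and highest degrees in which \(E\) has cohomology. Choose a surjection \(\cH^b(E)\to\cO_x\) and an injection \(\cO_x\to\cH^a(E)\). The composition
\[
E[b]\to\cH^b(E)\to\cO_x\to\cH^a(E)\to E[a]
\]
is nonzero on \(\cH^0\). As \(\Hom(E,E[i])=\Hom(\cO_y,\cO_y[i])\) for all \(i\), we must have \(a=b\), and the composition is an isomorphism. Thus \(E\) is a shift of \(\cO_x\).

The derived fiber at \(y\) of the perfect complex \(Rq_*\cK=\Phi_\cK(\cO_X)\) is \(R\Gamma(X,E)\), which is one dimensional. Since \(Y\) is connected, we may shift \(\cK\) so that \(Rq_*\cK\) is a line bundle \(M\). The map \(q\) is finite on \(\Gamma\), so \(\cK\) is a sheaf. Let \(Z\) be its scheme-theoretic support. The composition
\[
\cO_Y\to q_*\cO_Z\hookrightarrow\cEnd(M)=\cO_Y
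\]
is the identity, so the finite map \(Z\to Y\) is an isomorphism. Hence \(Z\) is the graph of a morphism \(g:Y\to X\), and \(\Psi_\cK=Rg_*(M\otimes-)\).

It follows that \(Rg_*\) is an equivalence. Then \(g\) is injective on points, hence finite, and the unit \(\cO_X\to Rg_*Lg^*\cO_X=g_*\cO_Y\) is an isomorphism. So \(g\) is an isomorphism.
\end{proof}

\begin{lemma}\label{lemma:serre}
Let \(X\) be a projective variety, \(Y\) a proper scheme, and \(\cK\) an invertible kernel. Every curve \(C\) contained in a fiber \(\Gamma_y\) is \(\omega\)-trivial.
\end{lemma}

\begin{proof}
Let \(\Theta:D(X)\to D(Y)\) be the inverse of \(\Psi_\cK\). By Grothendieck duality, if \(E\) is a perfect complex on a proper scheme, then \(E\Lotimes\omega^\bullet\) represents the functor \(\Hom(E,-)^*\). We therefore have isomorphisms
\begin{equation}\label{eqn:serre}
\Theta(E\Lotimes\omega_X^\bullet)\cong\Theta(E)\Lotimes\omega_Y^\bullet,
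\end{equation}
natural in \(E\in\Perf(X)\). Every \(E\in D^b(X)\) is the homotopy colimit of a sequence of perfect complexes, namely the brutal truncations of a locally free resolution. Both sides of \eqref{eqn:serre} are exact in \(E\) and commute with direct sums, so they are isomorphic for every \(E\in D^b(X)\).

Let \(V\) be the derived fiber of \(\omega_Y^\bullet\) at \(y\). It is a nonzero graded vector space, bounded above and finite dimensional in each degree, and \(\cO_y\Lotimes\omega_Y^\bullet\cong\cO_y\otimes_\C V\). Take \(E=\Psi_\cK(\cO_y)\) in \eqref{eqn:serre}, apply \(\Psi_\cK\), and pull back to \(\widetilde C\). With \(N=L\nu^*E\) and \(\Omega=L\nu^*\omega_X^\bullet\), we get
\begin{equation}\label{eqn:curve}
N\Lotimes\Omega\cong N\otimes_\C V.
\end{equation}

Since \(C\subseteq\Supp E\), the derived fiber of \(N\) at each point of \(\widetilde C\) is nonzero. Take derived fibers in \eqref{eqn:curve} and compare Poincar\'e series in the integral domain \(\Z((t^{-1}))\). After cancelling the series of \(N\), we find that the derived fiber of \(\Omega\) at every point is isomorphic to \(V\). Let \(a\) be the top degree of \(V\) and let \(r=\dim V^a\). By Nakayama's lemma, \(\mathcal W=\cH^a(\Omega)\) is the highest nonzero cohomology sheaf of \(\Omega\), and all of its fibers have dimension \(r\). So \(\mathcal W\) is a vector bundle of rank \(r\).

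The generic point of \(C\) also lies in \(\Supp E\), so some \(\cH^j(N)\) is not torsion. Take the largest such \(j\), and let \(\mathcal F\) be the nonzero vector bundle \(\cH^j(N)/\text{torsion}\). On a smooth curve, a complex is the direct sum of its shifted cohomology sheaves, and all higher Tor sheaves are torsion. Taking \(\cH^{j+a}\) modulo torsion in \eqref{eqn:curve} therefore gives
\[
\mathcal F\otimes\mathcal W\cong\mathcal F^{\oplus r}.
\]
Comparing degrees shows that \(\deg\mathcal W=0\). Iterating gives \(\mathcal F\otimes\mathcal W^{\otimes k}\cong\mathcal F^{\oplus r^k}\) for all \(k\geq1\). If \(h:C'\to\widetilde C\) is a smooth finite cover and \(M\) is a quotient line bundle of \(h^*\mathcal W\), it follows that \(\Hom(h^*\mathcal F,h^*\mathcal F\otimes M^k)\neq0\) for all \(k\geq1\). This forces \(\deg M\geq0\), so \(\mathcal W\) is nef.
\end{proof}

The next lemma is the part of Rouquier's theorem \cite[Section 4.4]{Rou} that we need, without the smoothness hypothesis.

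\begin{lemma}\label{lemma:equivariant}
Let \(X\) and \(Y\) be connected proper schemes, let \(\cK\) be an invertible kernel, and let a connected algebraic group \(H\) act on \(X\). For every \(g\in H\) there is an automorphism \(g'\) of \(Y\) such that \((g\times g')(\Gamma)=\Gamma\).
\end{lemma}

\begin{proof}
Define \(a:H\times X\to X\) by \(a(g,x)=g^{-1}x\), and consider the composition
\[
D(Y)\xrightarrow{\ \Phi_\cK^{-1}\ }D(X)\xrightarrow{\ a^*\ }D(H\times X)\longrightarrow D(H\times Y).
\]
The last arrow is defined by the pullback of \(\cK\) to \(H\times X\times Y\), and it is an equivalence by (K1). Convolution gives a kernel \(\cR\) on \(Y\times(H\times Y)\) for the composition. All three functors preserve perfect complexes, so \(\cR\) is bounded with coherent cohomology by (K2). In particular, its support is closed. By base change, the derived restriction \(\cR_g\) of \(\cR\) to \(Y\times\{g\}\times Y\) is the convolution kernel of \(\Phi_\cK\circ g_*\circ\Phi_\cK^{-1}\). Its support is the fiber of \(\Supp\cR\) over \(g\).

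The kernel \(\cR_1\) is the structure sheaf of the diagonal. So the closed subset of \(H\times Y\) over which the proper map \(\Supp\cR\to H\times Y\) has infinite fibers does not meet \(\{1\}\times Y\). Its image in \(H\) is closed, because \(Y\) is proper. By Lemma~\ref{lemma:finite}, \(\cR_g\) is standard for all \(g\) in an open neighborhood of \(1\). The elements \(g\) for which \(\cR_g\) is standard form a subgroup, which must be all of \(H\).

Let \(g'\) be the automorphism whose graph supports \(\cR_g\). The convolution of \(\cK\) with \(\cR_g\) has support \((1\times g')(\Gamma)\). It is isomorphic to the convolution kernel of \(\Phi_\cK\circ g_*\), which has support \((g^{-1}\times1)(\Gamma)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemmas~\ref{lemma:kernel} and \ref{lemma:finite}, it is enough to show that all \(\Gamma_y\) are finite when \(Y\) is proper and \(\cK\) is invertible. Suppose instead that some \(\Gamma_y\) contains a curve \(C\).

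Let \(\mathcal M\) be the connected component of the Hilbert scheme of \(X\) that contains \(C\). It is projective, and \(H\) acts on it. The pairs \((Z,y)\in\mathcal M\times Y\) with \(Z\subseteq\Gamma_y\) as sets form a closed subset, because the universal family is flat, hence open, over \(\mathcal M\times Y\). The image of this subset in \(\mathcal M\) is closed and nonempty, and it is \(H\)-stable by Lemma~\ref{lemma:equivariant}. By Borel's fixed point theorem, some fiber \(\Gamma_{y'}\) contains an \(H\)-stable subscheme of dimension one. A one dimensional component of that subscheme is an \(H\)-stable curve. It is \(\omega\)-trivial by Lemma~\ref{lemma:serre}, contrary to our hypothesis.
\end{proof}

To apply the criterion, we use the following observation.

\begin{lemma}\label{lemma:negative}
Let \(\pi:X'\to X\) be a morphism of projective varieties with \(X\) Cohen--Macaulay, and let \(L\) be a quotient line bundle of \(\pi^*\omega_X\). If \(C'\subseteq X'\) is a curve with \(L\cdot C'<0\), then \(\pi(C')\) is a curve, and it is not \(\omega\)-trivial.
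\end{lemma}

\begin{proof}
The restriction of \(L\) to any fiber of \(\pi\) is globally generated, so \(C'\) is not contracted. The normalization of \(C'\) is then a finite cover of the normalization of \(\pi(C')\), and on this cover the pullback of \(\omega_X\) has a quotient line bundle of negative degree.
\end{proof}

\section{The derived equivalence problem for Schubert varieties}\label{sec:schub}

In the following lemma, the parabolic subgroup \(P\) is arbitrary.

\begin{lemma}\label{lemma:schub}
Let \(X=X_w\subseteq G/P\) be a Schubert variety of dimension \(n>0\).
\begin{enumerate}
\item[(a)] A curve in \(X\) that meets the open cell \(X^\circ\) is not \(\omega\)-trivial.
\item[(b)] At least one \(B\)-stable curve in \(X\) is not \(\omega\)-trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall why \(-K_X\) is represented by an effective divisor with support \(\partial X\). A basis of the Lie algebra of \(U_w\) gives \(n\) vector fields on the smooth locus of \(X\). Their wedge product vanishes nowhere on \(X^\circ\). Since \(X^\circ\) is affine, every component \(D\) of \(\partial X\) is a divisor. The vector fields are tangent to \(D\), so their wedge product vanishes along \(D\). As \(X\) is normal, we obtain
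\[
\omega_X\cong\mathcal I:=\cO_X\Big(-\sum_D a_DD\Big)\qquad\text{with all }a_D>0.
\]
Here \(\mathcal I\) is a \(B\)-stable ideal sheaf with zero set \(\partial X\).

Let \(\pi:X'\to X\) be the blow-up of \(\mathcal I\), and write \(\mathcal I\cdot\cO_{X'}=\cO_{X'}(-E)\). Then \(B\) acts on \(X'\), the effective Cartier divisor \(E\) has support \(\pi^{-1}(\partial X)\), and \(\cO_{X'}(-E)\) is a quotient of \(\pi^*\omega_X\).

Let \(C\) be a curve that meets \(X^\circ\). It also meets \(\partial X\), because \(X^\circ\) is affine. So its strict transform \(C'\) satisfies \(E\cdot C'>0\), and (a) follows from Lemma~\ref{lemma:negative}.

The closure of the \(B\)-orbit of \(C'\) in the Hilbert scheme of \(X'\) contains a \(B\)-fixed point. The cycle of this subscheme is a positive combination of \(B\)-stable curves, and it has the same intersection number with \(E\) as \(C'\). Hence some \(B\)-stable curve \(C''\subseteq X'\) has \(E\cdot C''>0\). By Lemma~\ref{lemma:negative}, \(\pi(C'')\) is a \(B\)-stable curve that is not \(\omega\)-trivial.
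\end{proof}

\begin{thm}\label{thm:schub}
If \(P\) is a maximal parabolic subgroup of \(G\), then every Schubert variety in \(G/P\) is derived rigid.
\end{thm}

\begin{proof}
Let \(s\) be the simple reflection omitted by \(P\). A \(B\)-stable curve in a Schubert variety is itself a Schubert variety, so it can only be \(X_s\). By Lemma~\ref{lemma:schub}(b), this curve is not \(\omega\)-trivial in any Schubert variety that contains it. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{thm}\label{thm:main}
Let \(X_\lambda\) be a Grassmannian Schubert variety. A scheme \(Y\) with \(D^b(Y)\cong D^b(X_\lambda)\) or \(\Perf(Y)\cong\Perf(X_\lambda)\) is isomorphic to \(X_\lambda\). For a Schubert variety \(X'_\mu\) in any Grassmannian, the following are equivalent:
\[
\text{\rm(i) }D^b(X_\lambda)\cong D^b(X'_\mu);\qquad
\text{\rm(ii) }\Perf(X_\lambda)\cong\Perf(X'_\mu);\qquad
\text{\rm(iii) }\mu\in\{\lambda,\lambda^T\}.
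\]
\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{thm:schub}. It shows that (i) and (ii) are each equivalent to \(X_\lambda\cong X'_\mu\), which is equivalent to (iii) by the main theorem of \cite{TX}.
\end{proof}

Cominuscule Schubert varieties are indexed by posets of roots labeled long or short, and two of them are isomorphic exactly when these labeled posets are isomorphic \cite[Theorem 1]{RTX}. So Theorem~\ref{thm:schub} also gives the following.

\begin{cor}
Two cominuscule Schubert varieties are derived equivalent if and only if their labeled posets are isomorphic.
\end{cor}

\section{The derived equivalence problem for Richardson varieties}\label{sec:rich}

A Richardson variety is stable under \(T\) but usually not under \(B\), so we have to examine all of its \(T\)-stable curves. In this section \(G\) is semisimple and \(M=G/P\) is \emph{cominuscule}, meaning that the unipotent radical of \(P\) is abelian. This includes Grassmannians and their products.

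\begin{lemma}\label{lemma:covering}
Let \(X\) be a projective variety with rational singularities, let \(V\) be a variety, and let \(\phi:\bP^1\times V\to X\) be a dominant morphism. Assume that \(\phi_v=\phi(-,v)\) is nonconstant for every \(v\in V\). Then none of the curves \(\phi_v(\bP^1)\) is \(\omega\)-trivial.
\end{lemma}

\begin{proof}
Choose a projective resolution \(\pi:X'\to X\) such that \(L=\pi^*\omega_X/\text{torsion}\) is a line bundle. Since \(X\) has rational singularities, it is Cohen--Macaulay and \(\pi_*\omega_{X'}=\omega_X\). The resulting map \(\pi^*\omega_X\to\omega_{X'}\) shows that \(\omega_{X'}\cong L(\Delta)\) for an effective divisor \(\Delta\).

Over the smooth locus of \(V\), the rational map \(\phi'=\pi^{-1}\circ\phi\) is defined outside a subset of codimension at least two. It is therefore a morphism on \(\bP^1\times V_1\) for some smooth dense open subset \(V_1\subseteq V\). For general \(v\in V_1\), its differential
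\[
\cO_{\bP^1}(2)\oplus\cO_{\bP^1}^{\oplus\dim V}\longrightarrow(\phi'_v)^*T_{X'}
\]
is generically surjective and nonzero on the first summand. Hence \((\phi'_v)^*T_{X'}\) has degree at least \(2\). For general \(v\) the image of \(\phi'_v\) is not contained in \(\Delta\), so
\[
\deg(\phi'_v)^*L\leq\deg(\phi'_v)^*\omega_{X'}\leq-2.
\]
The degree on the left is constant on \(V_1\).

Now fix any \(v_0\in V\) and let \(C=\phi_{v_0}(\bP^1)\). Choose a smooth irreducible pointed curve \((Q,o)\), not necessarily complete, and a map \(Q\to V\) that sends \(o\) to \(v_0\) and \(Q\setminus\{o\}\) into \(V_1\). The closure of the graph of \(\phi'\) in \(\bP^1\times Q\times X'\) is flat and proper over \(Q\), so \(L\) has negative degree on its fiber over \(o\). The image of this fiber in \(X'\) lies in \(\pi^{-1}(C)\). Thus \(\pi^{-1}(C)\) contains a curve on which \(L\) is negative, and Lemma~\ref{lemma:negative} applies.
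\end{proof}

\begin{thm}\label{thm:rich}
Every \(T\)-stable closed subvariety \(X\subseteq M\) with rational singularities is derived rigid.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:criterion}, it suffices to show that a \(T\)-stable curve \(C\subseteq X\) is not \(\omega\)-trivial. After translating \(X\) by an element of the normalizer of \(T\), we may assume that \(C\) contains the base point \(x\) of \(M\). Let \(R_P\) be the set of roots of the unipotent radical of \(P\). Then \(C\) is the orbit of \(x\) under the rank one subgroup attached to some \(\beta\in R_P\), and its other \(T\)-fixed point is \(x'=s_\beta x\) \cite[Lemma 4.2]{FW}.

The open opposite cell \(M_x\) is a neighborhood of \(x\) that contains \(C\setminus\{x'\}\). It is isomorphic to the representation of \(T\) with weights \(-\gamma\), for \(\gamma\in R_P\). Since the unipotent radical is abelian, \(\gamma+\beta\) is never a root, and so
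\[
\langle\gamma,\beta^\vee\rangle\geq0\qquad\text{for all }\gamma\in R_P.
\]
Thus the one-parameter subgroup \(\beta^\vee\) has only weights \(\leq0\) on \(M_x\). It has only weights \(\geq0\) on \(M_{x'}=s_\beta M_x\), which contains \(C\setminus\{x\}\). The map \((t,z)\mapsto\beta^\vee(t)z\) therefore extends to a morphism on \((\bP^1\setminus\{0\})\times M_x\) and on \((\bP^1\setminus\{\infty\})\times M_{x'}\).

Let \(V\) be the set of points of \(X\cap M_x\cap M_{x'}\) that are not fixed by \(\beta^\vee\). It is open in \(X\) and contains \(C\setminus\{x,x'\}\). The two extensions glue to a morphism \(\phi:\bP^1\times V\to X\), which is dominant because \(\phi(1,v)=v\). Every \(\phi_v\) is nonconstant, and \(\phi_v(\bP^1)=C\) for \(v\in C\cap V\). We conclude by Lemma~\ref{lemma:covering}.
\end{proof}

Richardson varieties have rational singularities \cite{Bri}. So do projected Richardson varieties, which are the images in \(M\) of Richardson varieties in \(G/B\) \cite{BC,KLS}. In a Grassmannian, these are the positroid varieties.

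\begin{cor}
Richardson varieties and projected Richardson varieties in cominuscule flag varieties are derived rigid.
\end{cor}

In particular, the conjectures of \cite{TX} and \cite{Buch} on isomorphisms of Richardson varieties, which we do not address here, are equivalent to the same statements for derived equivalences.

\section{The derived equivalence problem in other flag varieties}\label{sec:other}

\subsection*{Complete flag varieties}
For \(w\in W\), let \(S(w)=\{s\in S:s\leq w\}\). Following \cite{RS}, two pairs \((w,A)\) and \((w',A')\) are \emph{Cartan equivalent} if there is a bijection \(\sigma:S(w)\to S(w')\) that takes some reduced word for \(w\) to a reduced word for \(w'\), and that satisfies \(A_{st}=A'_{\sigma(s)\sigma(t)}\) whenever \(s\neq t\) and \(st\leq w\). The main theorem of \cite{RS} says that \(X_w\subseteq G/B\) and \(X'_{w'}\subseteq G'/B'\) are isomorphic exactly when these pairs are Cartan equivalent.

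We will recover the Cartan equivalence class from a group action on the open cell. Let \(X=X_w\subseteq G/B\). The group \(\Aut^0(X)\) is linear, since \(\Pic(X)\) is discrete. Let \(\overline T\subseteq\overline B\) be the images of \(T\subseteq B\) in it. The roots \(\alpha_s\) with \(s\in S(w)\) form a basis of the character lattice of \(\overline T\). Indeed, this lattice is generated by \(\Inv(w)\), and \(T\) acts on \(X_s^\circ\) by \(\alpha_s\). Let \(e_s\) be the image in the Lie algebra of \(\overline B\) of the Chevalley generator of weight \(\alpha_s\). It is nonzero for \(s\in S(w)\), as it acts nontrivially on \(X_s\).

\begin{lemma}\label{lemma:borel}
Let \(H\) be a Borel subgroup of \(\Aut^0(X)\) containing \(\overline B\), and let \(\fu\) be the Lie algebra of its unipotent radical.
\begin{enumerate}
\item[(a)] The orbits of \(H\) in \(X\) are the Schubert cells.
\item[(b)] \(\overline T\) is a maximal torus of \(H\).
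\item[(c)] Every weight of \(\overline T\) on \(\fu\) is a nonempty sum of simple roots. For \(s\in S(w)\), the weight space of \(\alpha_s\) is \(\C e_s\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since \(H\) is connected and solvable, the Chow groups of \(X\) are generated by the classes of \(H\)-stable closed subvarieties \cite[Theorem 1]{FMSS}. These subvarieties are \(B\)-stable, so they are Schubert varieties. The Schubert classes form a basis, so all Schubert subvarieties must be \(H\)-stable.

For the remaining parts, let \(L_s\) be the line bundle on \(X\) associated with \(\varpi_s\), for \(s\in S(w)\). It has an \(H\)-linearization, because \(X\) is normal and \(H\) is connected and solvable. The induced \(B\)-linearization differs from the usual one by a character.

(b) A torus of \(H\) containing \(\overline T\) fixes each point \(v\leq w\), since \(v\) is the only \(\overline T\)-fixed point of its cell. So it acts on each line \(X_s^\circ\) by a character. As \(\dim\overline T=|S(w)|\), it suffices to show that a one-parameter subgroup \(\chi\) of this torus is trivial if it acts trivially on all the curves \(X_s\).

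We prove by induction on \(v\leq w\) that \(\chi\) acts trivially on \(X_v\). Suppose that \(\ell(v)\geq2\) and that \(\chi\) acts trivially on \(\partial X_v\). For \(\beta\in\Inv(v)\), let \(C_\beta\cong\bP^1\) be the closure of the line of weight \(\beta\) in \(X_v^\circ\). This line is the fixed locus of \(\ker\beta\subseteq\overline T\) in the cell, so it is \(\chi\)-stable. Let \(n_\beta\) be the weight of \(\chi\) on it.

Since \(\partial X_v\) is connected, \(\chi\) has the same weight on all fibers of \(L_s\) over \(\partial X_v\). The weight on the fiber at \(v\) differs from that one by
\[
n_\beta\,(L_s\cdot C_\beta)=n_\beta\,\langle\varpi_s,-v^{-1}\beta^\vee\rangle.
\]
This holds for all \(s\in S(w)\), so the vector \(n_\beta v^{-1}\beta^\vee\) does not depend on \(\beta\). There are at least two inversions, and their coroots are pairwise linearly independent. Hence every \(n_\beta\) is zero. Thus \(\chi\) acts trivially on the tangent space of \(X_v\) at \(v\), and therefore on \(X_v\).

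(c) The space \(H^0(X,L_s)\) is dual to a Demazure submodule of an integrable module of highest weight \(\varpi_s\) \cite[Corollary 8.1.26 and Theorem 8.2.2]{Kum}. Let \(p_s\) be the section dual to the highest weight vector. Every weight of \(H^0(X,L_s)\) is obtained from the weight of \(p_s\) by adding a sum of simple roots. The weight of \(p_s\) has multiplicity one. Adding \(\alpha_t\) to it gives a weight of multiplicity zero if \(t\neq s\), and at most one if \(t=s\). Moreover \(e_sp_s\neq0\), since \(e_s\) moves the unique zero of \(p_s\) on \(X_s\).

Let \(\delta\in\fu\) have weight \(\gamma\). It acts nilpotently on each \(H^0(X,L_s)\). If \(\gamma\) is not a nonempty sum of simple roots, then \(\delta\) kills every \(p_s\). If \(\gamma=\alpha_t\), then \(\delta-ce_t\) kills every \(p_s\) for a suitable \(c\in\C\). So it remains to prove that an element \(\delta\in\fu\) that kills every \(p_s\) is zero. For such an element, the additive group \(\exp(\C\delta)\) preserves the smooth affine variety
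\[
R=\{z\in X^\circ: p_s(z)\neq0\text{ for all }s\in S(w)\}.
\]

Let \(Z\to X\) be the Bott--Samelson resolution for a reduced word \(s_1\cdots s_n\) of \(w\). Its boundary divisors \(Z_1,\dots,Z_n\) have complement \(X^\circ\), and
\[
\omega_Z^{-1}\cong\cO_Z(Z_1+\dots+Z_n)\otimes\bigotimes_{s\in S(w)}L_s
\]
by \cite[Proposition 8.1.2]{Kum}. So there is a rational \(n\)-form \(\eta\) on \(Z\) with divisor \(-\sum_iZ_i-\sum_s\operatorname{div}(p_s)\). It is regular on \(R\).

Let \(y_i\) parametrize the root subgroup of \(-\alpha_{s_i}\), and consider the open chart
\[
\bA^n\to Z,\qquad(t_1,\dots,t_n)\mapsto[y_1(t_1),\dots,y_n(t_n)].
\]
In this chart \(Z_i\) is given by \(t_i=0\). No \(p_s\) vanishes on the chart, since it maps into the open opposite cell. Hence \(\eta\) is a nonzero constant multiple of \(d\log t_1\wedge\dots\wedge d\log t_n\). A form of this kind has at most a simple pole along any divisor on any smooth birational model.

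If \(\delta\neq0\), then the additive group acts nontrivially on \(R\), so \(R\) has a nonempty open subset of the form \(\bA^1\times V\) with \(V\) smooth. A nonzero regular top form on \(\bA^1\times V\) has a pole of order at least two along \(\{\infty\}\times V\subseteq\bP^1\times V\). This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:cells}
Let \(X=X_w\subseteq G/B\) and \(Y=X'_{w'}\subseteq G'/B'\), and assume that there is an invertible kernel \(\cK\) on \(X\times Y\). Then there is an algebraic group \(H\) acting on \(X\) and on \(Y\) with the following properties.
\begin{enumerate}
\item[(a)] The actions identify \(H\) with a Borel subgroup of \(\Aut^0(X)\) containing \(\overline B\), and with a Borel subgroup of \(\Aut^0(Y)\) containing \(\overline{B'}\). Under these identifications, \(\overline T=\overline{T'}\).
\item[(b)] The open cells \(X^\circ\) and \(Y^\circ\) are \(H\)-equivariantly isomorphic.
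\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of \(\Gamma\) in \(\Aut(X)\times\Aut(Y)\) is a closed subgroup with at most countably many components. By Lemma~\ref{lemma:equivariant}, its two projections contain \(\Aut^0(X)\) and \(\Aut^0(Y)\). Since \(\C\) is uncountable, its identity component surjects onto both of these groups.

Let \(H\) be a Borel subgroup of this identity component, and let \(T_H\) be a maximal torus of \(H\). In each factor, the pair \((H,T_H)\) maps onto a Borel subgroup and a maximal torus. We may translate \(\cK\) by any element of \(\Aut^0(X)\times\Aut^0(Y)\), which conjugates this pair. So we may assume that the images of \(H\) contain \(\overline B\) and \(\overline{B'}\), and that the images of \(T_H\) contain \(\overline T\) and \(\overline{T'}\). By Lemma~\ref{lemma:borel}, the images of \(T_H\) equal \(\overline T\) and \(\overline{T'}\), and the open cells are \(H\)-orbits.

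Choose \((x,y)\in\Gamma\) with \(x\in X^\circ\). By Lemmas~\ref{lemma:serre} and \ref{lemma:schub}(a), the fiber \(\Gamma_y\) contains no curve through \(x\). As this fiber is connected, \(\Gamma_y=\{x\}\). The stabilizers therefore satisfy \(H_y\subseteq H_x\), and
\[
\dim Y\geq\dim Hy\geq\dim Hx=\dim X.
\]
By symmetry, \(\dim X=\dim Y\). It follows that \(y\in Y^\circ\), and the same argument with the factors exchanged gives \(H_x\subseteq H_y\). Hence \(X^\circ\cong H/H_x\cong Y^\circ\), which is (b). In particular, an element of \(H\) acts trivially on \(X\) if and only if it acts trivially on \(Y\). So both projections are injective on \(H\), and (a) follows.
\end{proof}

\begin{thm}\label{thm:complete}
For Schubert varieties \(X_w\subseteq G/B\) and \(X'_{w'}\subseteq G'/B'\), the following are equivalent:
\begin{enumerate}
\item[(i)] \(D^b(X_w)\cong D^b(X'_{w'})\);
\item[(ii)] \(\Perf(X_w)\cong\Perf(X'_{w'})\);
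\item[(iii)] \(X_w\cong X'_{w'}\), that is, \((w,A)\) and \((w',A')\) are Cartan equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (i) and (ii). Assume (i) or (ii). Lemma~\ref{lemma:kernel} provides an invertible kernel, and we take \(H\) as in Lemma~\ref{lemma:cells}.

By Lemma~\ref{lemma:borel}(c), the roots \(\alpha_s\) with \(s\in S(w)\) are the indecomposable elements of the semigroup generated by the weights of \(\fu\). The same holds for \(w'\). We may therefore identify \(S(w)\) with \(S(w')\) so that \(\alpha_s=\alpha'_s\) and \(\C e_s=\C e'_s\). Comparing tangent weights at the unique \(\overline T\)-fixed point of the open orbit, we get
\begin{equation}\label{eqn:sameinv}
\Inv(w)=\Inv(w')\quad\text{in}\quad\bigoplus_{s\in S(w)}\Z\alpha_s.
\end{equation}

For distinct \(s,t\in S(w)\), let \(n_{st}\) be the largest \(k\geq0\) such that \((\ad e_s)^k(e_t)\neq0\) in \(\fu\). The Serre relations give \(n_{st}\leq-A_{st}\). Equality holds when \(st\leq w\). Indeed, \((\ad e_s)^{-A_{st}}(e_t)\) is the image of a nonzero root vector for \(s(\alpha_t)\in\Inv(st)\), so this vector field does not vanish at the point \(st\in X_w\).

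Define \(N_{ss}=2\) and \(N_{st}=-n_{st}\). We have \(n_{st}=0\) exactly when \([e_s,e_t]=0\), a condition symmetric in \(s\) and \(t\). So \(N\) is a generalized Cartan matrix indexed by \(S(w)\). It depends only on the lines \(\C e_s\subseteq\fu\), so we obtain the same matrix from \(w'\).

Let \(s_1\cdots s_n\) be a reduced word for \(w\). The expansions of the roots \eqref{eqn:inv} in simple roots involve only the entries \(A_{s_is_j}\) with \(i<j\). For such indices either \(s_i=s_j\) or \(s_is_j\leq w\), so these entries agree with those of \(N\). Hence the word is also reduced in the Weyl group of \(N\). Its product \(u\) in that group satisfies \(\Inv(u)=\Inv(w)\), and \((w,A)\) is Cartan equivalent to \((u,N)\).

In the same way, \((w',A')\) is Cartan equivalent to a pair \((u',N)\) with \(\Inv(u')=\Inv(w')\). By \eqref{eqn:sameinv} we have \(u=u'\). By \cite{RS}, both \(X_w\) and \(X'_{w'}\) are isomorphic to the Schubert variety of \((u,N)\).
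\end{proof}

\begin{remark}
Schubert varieties in \(G/B\) need not be derived rigid. If \(A_{st}=-2\), then \(X_{st}\) is the Hirzebruch surface \(\mathbb F_2\). The spherical twist \cite{ST} along its curve of self-intersection \(-2\) is not standard.
\end{remark}

\subsection*{Two-step flag varieties}
Let \(F\subseteq\C^5\) be the span of the first three standard basis vectors. Writing \(\Sigma_i\) for a subspace of dimension \(i\), set
\[
X_1=\{(\Sigma_1\subseteq\Sigma_2)\in\Fl(1,2;5):\Sigma_1\subseteq F\},\qquad
X_2=\{(\Sigma_2\subseteq\Sigma_4)\in\Fl(2,4;5):F\subseteq\Sigma_4\}.
\]
The first is a \(\bP^3\)-bundle over \(\bP^2\), and the second is a \(\Gr(2,4)\)-bundle over \(\bP^1\). Both are closed, irreducible, and \(B\)-stable, so they are smooth Schubert varieties of dimension five. They are related by a flop, and their derived equivalence is an instance of the flop equivalences of Bondal and Orlov \cite{BO95} and Van den Bergh \cite{VdB}. We include the short verification.

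\begin{prop}\label{prop:flop}
We have \(D^b(X_1)\cong D^b(X_2)\) and \(X_1\not\cong X_2\). Each \(X_i\) is isomorphic to a Richardson variety in a Grassmannian of isotropic subspaces for \(\mathrm{Sp}(10)\).
\end{prop}

\begin{proof}
Every morphism \(X_1\to\bP^1\) is constant on the fibers \(\bP^3\). It thus factors through \(\bP^2\) and is constant. Since \(X_2\) maps onto \(\bP^1\), the two varieties are not isomorphic.

Remembering only \(\Sigma_2\) gives maps \(\pi_i:X_i\to X_0\), where \(X_0=\{\Sigma_2\in\Gr(2,5):\Sigma_2\cap F\neq0\}\). They are isomorphisms over \(U=X_0\setminus\Gr(2,F)\), where \(\Sigma_1=\Sigma_2\cap F\) and \(\Sigma_4=\Sigma_2+F\). The fibers over \(\Gr(2,F)\) are projective lines, so the complement of \(U\) in each \(X_i\) has codimension two. Using the same letters for the tautological bundles, put
\[
\cT_1=\cO_{X_1}\oplus\Sigma_1^\vee,\qquad
\cT_2=\cO_{X_2}\oplus\big((\Sigma_4/F)\otimes\det\Sigma_2^\vee\big).
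\]
Over \(U\) we have \(\Sigma_2/\Sigma_1\cong\Sigma_4/F\), so \(\cT_1|_U\cong\cT_2|_U\). Sections of a vector bundle on \(X_i\) extend across codimension two. Hence \(\pi_{1*}\cEnd(\cT_1)\) and \(\pi_{2*}\cEnd(\cT_2)\) are isomorphic to the same sheaf of algebras \(\mathcal A\) on \(X_0\).

The varieties \(X_1\) and \(X_2\) are closed in the \(\bP^1\)-bundles \(\bP(\Sigma_2)\) and \(X_0\times\bP(\C^5/F)\) over \(X_0\), respectively. Locally over \(X_0\), the bundle \(\cT_1\) is the restriction of \(\cO\oplus\cO(1)\), and \(\cT_2\) is the restriction of \(\cO\oplus\cO(-1)\). So each \(\cT_i\) generates \(D(X_i)\) locally over \(X_0\). On a \(\bP^1\)-bundle, every quotient of \(\cO(k)\) with \(k\geq-1\) has vanishing higher direct images. So \(R^j\pi_{i*}\cEnd(\cT_i)=0\) for \(j>0\). These two properties say that \(\cT_i\) is a tilting bundle relative to \(X_0\). As in \cite[Section 3]{VdB}, the functor \(R\pi_{i*}(\cT_i^\vee\otimes-)\) is then an equivalence from \(D^b(X_i)\) to the bounded derived category of coherent \(\mathcal A\)-modules. This gives \(D^b(X_1)\cong D^b(X_2)\).

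Finally, regard \(\mathrm{GL}(5)\) as a standard Levi subgroup of \(\mathrm{Sp}(10)\), acting on \(\C^5\oplus(\C^5)^*\). The map \((\Sigma_a\subseteq\Sigma_b)\mapsto\Sigma_a\oplus\Sigma_b^\perp\) embeds \(\Fl(a,b;5)\) equivariantly in the Grassmannian of isotropic subspaces of dimension \(a+5-b\). Let \(v\) be the minimal coset representative of the image of the base point. The Schubert variety of \(\Fl(a,b;5)\) indexed by a minimal representative \(u\) maps into the Richardson variety \(X_{uv}\cap X^v\), where \(X^v\) is the opposite Schubert variety. This Richardson variety is irreducible of dimension at most \(\ell(uv)-\ell(v)\leq\ell(u)\), so it equals the image.
\end{proof}

For parabolic subgroups that are neither maximal nor Borel, derived equivalence of Schubert varieties can therefore be strictly coarser than isomorphism. We do not know a combinatorial description of this coarser relation.

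\end{document}
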